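\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{mod}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Baker domains and gaps in the postsingular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bara\'nski, Fagella, Jarque and Karpi\'nska proved that a Baker domain $U$ whose complement has an unbounded component forces postsingular points $p_n\to\infty$ with $|p_{n+1}/p_n|\to1$ and $\dist(p_n,U)=o(|p_n|)$. We find the sharp bound on the ratios for entire maps and for large classes of meromorphic maps: there are postsingular points of increasing moduli with $\sum\exp(-2\pi^2/\log|p_{n+1}/p_n|)<\infty$. Conversely, for any radii satisfying this condition, some entire map with a Baker domain has its postsingular set arbitrarily close to the corresponding circles and the origin. For arbitrary meromorphic maps we characterize when the postsingular set omits large rings of definite modulus. We also show that no rate can be added to the original theorem under its own hypotheses.
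\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $f:\C\to\widehat\C$ be a transcendental meromorphic map. Its Fatou set is the largest open set on which the iterates are defined and normal. In this paper a \emph{Baker domain of period $p$} is a component $U$ of the Fatou set, of period $p$, on which $f^{pn}\to\infty$. We write $S(f)$ for the closure of the set of finite critical and asymptotic values. The \emph{postsingular set} $P(f)$ consists of the finite points of the forward orbits of $S(f)$. See \cite{B93} for background.

A Baker domain need not contain singular values, and Bergweiler \cite{B95} found one at a positive distance from $P(f)$. He also proved that if $f$ is entire and $U$ is invariant and disjoint from $S(f)$, then there are $p_n\in P(f)$ with
\begin{equation}\label{eq:old}
|p_n|\to\infty,\qquad \left|\frac{p_{n+1}}{p_n}\right|\to1,\qquad \frac{\dist(p_n,U)}{|p_n|}\to0.
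\end{equation}
Mihaljevi\'c-Brandt and Rempe-Gillen \cite[Theorem~1.5]{MR} extended this to all Baker domains of meromorphic maps, with the middle condition weakened to $\sup|p_{n+1}/p_n|<\infty$. Bara\'nski, Fagella, Jarque and Karpi\'nska then obtained the following.

\begin{thm}[{\cite[Theorem~A]{BFJK}}]\label{thm:old}
If $U$ is a Baker domain of $f$ and some component of $\C\setminus U$ is unbounded, then $P(f)$ contains a sequence satisfying \eqref{eq:old}.
\end{thm}

Rempe \cite{Re22} showed that the hypothesis on $\C\setminus U$ cannot simply be dropped. Recently Ye \cite[Theorem~C]{Ye} proved a version of the underlying hyperbolic estimate in which finitely many singular orbits are discarded. None of these results gives a rate in \eqref{eq:old}. Our first theorem does, and it assumes nothing about the topology of $U$.

\begin{ThmA}
Let $U$ be a Baker domain of period $p$ of a transcendental meromorphic map $f$. Then at least one of the following holds.
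\begin{enumerate}
\item[(a)] There are $p_n\in P(f)$, with $|p_n|$ strictly increasing to $\infty$, such that
\begin{equation}\label{eq:series}
\sum_n\exp\left(-\frac{2\pi^2}{\log|p_{n+1}/p_n|}\right)<\infty,
\end{equation}
and a subsequence of $(p_n)$ satisfies \eqref{eq:old}.
\item[(b)] There are circles $|z|=r_j\to\infty$ on which $f^p$ is holomorphic and $\log|f^p|=\log r_j+O(\log\log r_j)$.
\end{enumerate}
In particular, {\rm(a)} holds if $f$ is entire. It also holds if $p=1$ and $f$ has a finite asymptotic value or a Nevanlinna deficient value, for instance if $f$ has finitely many poles.
\end{ThmA}

Condition \eqref{eq:series} is exact, including the constant $2\pi^2$.

\begin{ThmB}
Let $0<r_0<r_1<\cdots$ tend to $\infty$ and satisfy $\sum_n\exp(-2\pi^2/\log(r_{n+1}/r_n))<\infty$. For every $\eps>0$ there is a transcendental entire map $f$ with an invariant Baker domain such that each point of $P(f)$ is within Euclidean distance $\eps$ of the origin or of one of the circles $|z|=r_n$.
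\end{ThmB}

A \emph{round annulus} is a set $A=\{a<|z|<b\}$ with $0<a<b<\infty$. Its \emph{width} is $\delta(A)=\log(b/a)$ and its modulus is $\Mod A=\delta(A)/2\pi$. The two theorems give a characterization.

\begin{CorC}
Let $A_n$ be round annuli whose mutual distances have a positive lower bound. There is an entire map with a Baker domain whose postsingular set omits all $A_n$ if and only if
\[
\sum_n e^{-\pi/\Mod A_n}<\infty.
\]
\end{CorC}

Here Theorem~\ref{thm:old} gives only the necessary condition $\Mod A_n\to0$.

Next we identify the only way in which \eqref{eq:old} can fail for a meromorphic map. A \emph{ring} is a doubly connected domain.

\begin{ThmD}
For $f$, $U$ and $p$ as in Theorem~{\rm A}, the following are equivalent.
\begin{enumerate}
\item[(a)] The complement of $\overline{P(f)}$ contains rings of a fixed positive modulus surrounding arbitrarily large discs centred at $0$.
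\item[(b)] There is a ring $A\subset U$ on which all iterates of $f^p$ are univalent and omit $\overline{P(f)}$, and infinitely many of the rings $f^{pn}(A)$ surround $0$.
\end{enumerate}
If these conditions fail, then $P(f)$ contains a sequence satisfying \eqref{eq:old}.
\end{ThmD}

In case (b) all components of $\C\setminus U$ are bounded, so Theorem~D contains Theorem~\ref{thm:old}. It shows that the univalently iterated rings in Rempe's example are present in every counterexample.

Finally, the last limit in \eqref{eq:old} admits no rate even for entire maps, and the hypothesis of Theorem~\ref{thm:old} alone gives no rate for the middle one.

\begin{ThmE}
Let $\omega(r)>0$ tend to $0$ as $r\to\infty$.
\begin{enumerate}
\item[(a)] There is an entire map $f$ with an invariant Baker domain $U$ such that $\dist(w,U)\ge\omega(|w|)|w|$ for all large $w\in P(f)$.
\item[(b)] There is a meromorphic map $f$, having the upper half-plane as an invariant Baker domain, such that for all large $r$ the set $\{r<|z|<2r\}\setminus P(f)$ contains a round annulus of width $\omega(r)$.
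\end{enumerate}
\end{ThmE}

Like \cite{B95,MR,Ye}, the proof of Theorem~A uses expansion of the hyperbolic metric outside $\overline{P(f)}$. We estimate the expansion contributed by each omitted annulus and average over orbits. For Theorem~B we attach many sheets to a comb-shaped domain, in the spirit of Bishop's folding \cite{Bis}. We then pass to an entire map by a Cauchy integral, a classical device developed for dynamical models in \cite{Re14}.

\section{Preliminaries and tools}

We write $\D(E,r)$ for the open $r$-neighbourhood of a point or set $E$, and put $\HH=\{\Re\zeta>0\}$, $\Sigma=\{|\Im\zeta|<\pi/2\}$. Hyperbolic densities $\rho$ and distances $d$ have curvature $-1$ and are taken componentwise. A map is \emph{real} if it commutes with conjugation. The letters $c,C$ denote positive constants that may change. Standard facts on conformal maps can be found in \cite{Ah,Po}.

\subsection{Gaps}
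The \emph{gaps} of an unbounded set $E\subset\C$ are the annuli $\{a<|z|<b\}$, where $(a,b)$ is a component of $(1,\infty)\setminus\{|z|:z\in\overline E\}$. We call $\sqrt{ab}$ the \emph{central radius}. Put $\kappa(\delta)=e^{-2\pi^2/\delta}$ and $\kappa(A)=\kappa(\delta(A))=e^{-\pi/\Mod A}$. We use three elementary facts.

\begin{enumerate}
\item[(K1)] The function $\kappa(\delta)/\delta$ increases on $(0,2\pi^2]$ and tends to $0$ at $0$. So subdividing an annulus of width at most $2\pi^2$ does not increase the sum of $\kappa$.
\item[(K2)] Disjoint round annuli in $\{|z|>1\}$ have $\sum\kappa(A)<\infty$ if their union is bounded. The same holds if each has central radius $r\ge16$ and width $\delta\le1/\log\log r$, since then $\kappa(\delta)\le C\delta/(\log r)^2$.
\item[(K3)] If the gaps of $E$ have $\sum\kappa(A)<\infty$, then $E$ contains a sequence satisfying \eqref{eq:series}, with moduli strictly increasing to $\infty$.
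\end{enumerate}
For (K3), take a compact interval with endpoints in $\{\log|z|:z\in\overline E\}$. It can be partitioned by points of this set so that each step either corresponds to a gap or is shorter than a given $\eta$. By (K1), the short steps contribute arbitrarily little when $\eta$ is small. Do this on consecutive intervals, then move the chosen points slightly into $E$.

\subsection{Estimates in a Baker domain}\label{sec:baker}
Let $f,U,p$ be as in Theorem~A, and put $g=f^p$ and $\Omega=\C\setminus\overline{P(f)}$. Then $f^{-1}(\Omega)\subset\Omega$, and $g^n$ maps each component of $g^{-n}(\Omega)$ onto a component of $\Omega$ as a covering. Fix a curve $K_0\subset U$ joining a point to its $g$-image. Then $\Gamma=\bigcup_{n\ge0}g^n(K_0)$ is a curve tending to $\infty$.

Rippon \cite[Theorem~1]{Ri} proved that for compact $K\subset U$ and all large $n$,
\begin{equation}\label{eq:rippon}
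|g^n(z')|\le C|g^n(z)|\qquad(z,z'\in K).
\end{equation}
The gradient estimate for harmonic functions, applied on a slightly larger compact set, gives $M=M(K)$ such that
\begin{equation}\label{eq:lip}
|(g^n)'|\le M|g^n|\quad\text{on $K$, for all large $n$.}
\end{equation}

By \cite[Theorem~1.5]{MR}, quoted above, the gaps of $P(f)$ have bounded widths. Compare $\Omega$ with $\C\setminus\{a,b\}$, where $a\in P(f)$ is fixed and $b\in P(f)$ has $|b-a|$ comparable to $1+|z|$. This gives
\begin{equation}\label{eq:rho}
\rho_\Omega(z)\ge c/(1+|z|)\qquad(z\in\Omega).
\end{equation}

Let $\|Dg\|$ be the norm of the derivative in the metric of $\Omega$. It equals $\rho_{\Omega'}/\rho_\Omega$, where $\Omega'=g^{-1}(\Omega)$. If $d=d_\Omega(z,\Omega\setminus\Omega')$, then by \cite[Proposition~3.4]{MR} this ratio is at least $(\sinh y)/y$, where $y=\log\coth(d/2)\ge2e^{-d}$. Hence
\begin{equation}\label{eq:exp}
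\log\|Dg(z)\|\ge\tfrac13\exp\bigl(-2d_\Omega(z,\Omega\setminus\Omega')\bigr)\ge0\qquad(z\in\Omega').
\end{equation}

The next lemma is a form of \cite[Lemma~3]{B95}, \cite[Proposition~7.4]{MR} and \cite[Lemma~2.1]{BFJK}. The one after it follows the proof of Theorem~\ref{thm:old}.

\begin{lem}\label{lem:lift}
Let $e_j:\Sigma\to\Omega$ be holomorphic with $e_j(0)=g^{n_j}(z_j)$, where $z_j\in K_0$ and $n_j\to\infty$. Let $\psi_j$ be the lift with $g^{n_j}\circ\psi_j=e_j$ and $\psi_j(0)=z_j$. Then a subsequence of $(\psi_j)$ converges locally uniformly to a map $\psi:\Sigma\to U$. If $\psi$ is non-constant, all iterates of $f$ omit $\overline{P(f)}$ on $\psi(\Sigma)$.
\end{lem}

\begin{proof}
The lifts take values in $\Omega$, so a subsequence converges, and $\psi(0)\in K_0$. Suppose $\psi$ is non-constant. By Hurwitz's theorem, each of its values lies in $\psi_j(\Sigma)\subset g^{-n_j}(\Omega)$ for all large $j$. Thus all iterates are defined and omit $\overline{P(f)}$ on $\psi(\Sigma)$, and Montel's theorem gives $\psi(\Sigma)\subset U$.
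\end{proof}

\begin{lem}\label{lem:near}
If the widths of the gaps of $P(f)$ tend to $0$ at infinity, then $P(f)$ contains a sequence with strictly increasing moduli satisfying \eqref{eq:old}.
\end{lem}

\begin{proof}
Fix $\eps>0$. For large $r$, start at a point of $\Gamma$ of modulus $r$ and follow the circle $|z|=r$ up to the first point $w$ with $\dist(w,P(f))\le\eps r$. The arc travelled is a single point, or has length at most $4\pi/\eps$ in $\Omega$. Lemma~\ref{lem:lift}, applied to universal coverings, shows that $w\in U$ for all large $r$. Since $\eps$ is arbitrary, there are $q_n\in P(f)$ with $|q_n|\sim n$ and $\dist(q_n,U)=o(n)$. Keep those whose modulus exceeds all earlier ones.
\end{proof}

\subsection{Entire maps with controlled singular values}

\begin{defn}
An \emph{admissible polygon} is a simply connected domain $W\subset\{\Re w>2,\ |\Im w|<2\pi\}$, symmetric about $\R$, with the following properties.
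\begin{itemize}
\item $W\cap\R=(t_0,\infty)$, and $e^t\dist(t,\partial W)\to\infty$ as $t\to\infty$.
\item The prime end boundary consists of $\infty$ and a chain of horizontal and vertical segments $J_m$, $m\in\Z$. These tend to $\infty$, and $J_{-m}$ is the mirror image of $J_m$. The two banks of a slit count separately.
\item The sides are divided symmetrically into \emph{walls} and \emph{lids}, and $J_0$ and all sides adjacent to lids are walls.
\item Let $\phi:\HH\to W$ be a real conformal map with $\phi(0)=t_0$ and $\phi(\infty)=\infty$. For $m\ge1$, let $iI_m$ be the boundary interval corresponding to $J_m$. Then $\sum\int_{I_m}dy/y<\infty$, the sum being over the lids.
\end{itemize}
We denote by $Y$ the union of $\{0\}$ and the images of the walls under $\exp$.
\end{defn}

\begin{lem}\label{lem:approx}
Let $W$ be admissible and $0<\eps\le1/10$. There are a real univalent map $\iota:\HH\to\HH$ and numbers $a\in(0,1]$ and $\beta_1,\beta_2,\ldots>0$ with the following properties.
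\begin{enumerate}
\item[(i)] $\iota(x)/x\to a$ as $x\to+\infty$. If there are no lids, then $\iota(\zeta)/\zeta\to a$ as $\zeta\to\infty$ in $\{\Re\zeta\ge1\}$.
\item[(ii)] Let $\Psi:\HH\to\C$ be real and univalent, and tend to $\infty$ at $\infty$ and at every $\pm i\beta_k$. Then there is a real entire map $f$ such that
\[
|f|\le\eps\ \text{ off }\Psi(\HH),\qquad |f\circ\Psi\circ\iota-e^\phi|\le\eps\ \text{ on }\HH,\qquad S(f)\subset\overline{\D(Y,5\eps)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a branched cover.} Divide $J_{\pm m}$ into $\nu_m$ equal \emph{edges}. We take $\nu_m=1$ for $J_0$ and for the lids, and choose the other $\nu_m$ in Step~3. The endpoints of the edges are called \emph{vertices}.

Glue to each edge, on its outer side, a separate copy of the perpendicular half-strip based on that edge. At a vertex with interior angle $\alpha\in[\pi/2,2\pi]$, glue an infinite sector of angle $5\pi-\alpha\ge3\pi$ between the two adjacent half-strips. Call the half-strips and sectors \emph{pieces}. Number them consecutively by $\Z$, giving $0$ to the half-strip at $J_0$. The result is a simply connected Riemann surface $\widehat X$. The total angle at each vertex is $6\pi$, so the identity of $W$ extends to a holomorphic map $\tau:\widehat X\to\C$. It has local degree $3$ at the vertices and no other critical points.

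The metric $|d\tau|$ is complete. Indeed, a path of finite length has bounded $\tau$-image. So it meets finitely many edges, and it cannot cross a sector whose vertex is far from that image. It therefore stays in the closed polygon and finitely many pieces, and converges. Consequently $\tau$ is a covering over the complement of the images of the vertices, and $e^\tau$ is a covering over $\C\setminus Y$.

\smallskip
\emph{Step 2: removing cones.} Each component $L$ of $\{\Re\tau<0\}$ is mapped conformally by $\tau$ onto the left half-plane, and each piece meets at most three of them. Let $R\ge10$ be a constant, depending only on $\eps$, to be fixed in Step~5. Put
\[
R_L=R+\min\{|n|:L\text{ meets piece }n\},\qquad C_L=\{s\in L:\Re\tau(s)\le-R_L-|\Im\tau(s)|\}.
\]
Then $\sum_Le^{-R_L}\le7e^{-R}$. The surface $X=\widehat X\setminus\bigcup_LC_L$ is simply connected, hyperbolic and symmetric. Let $\Phi:X\to\HH$ be the real conformal map that increases along the real axis and has $\Phi(\phi(1))=1$. Put $\iota=\Phi\circ\phi$.

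The map $\Phi$ extends to the free boundary curves $\partial C_L$ and sends them to open arcs of the circle $i\R\cup\{\infty\}$. Let $O$ be the union of these arcs and $B$ its complement in the circle. Then $0\in O$. Also, $B$ is the set of limit points of $\Phi(s)$ as $s\in X$ leaves all compact subsets of $\widehat X$.

The map $\iota$ is continuous up to $i\R$ and preserves the first quadrant. For $y>0$ put $k(y)=\pi/2-\arg\iota(iy)\in[0,\pi/2]$. Since $|\arg\iota|<\pi/2$, the $L^2$ bound for conjugate functions gives
\begin{equation}\label{eq:L2}
\int_\R\log^2\left|\frac{\iota(ixy)}{\iota(x)}\right|\frac{dy}{\pi(1+y^2)}\le\frac{\pi^2}4\qquad(x>0).
\end{equation}

\smallskip
\emph{Step 3: the choice of $\nu_m$.} In Steps 3 and 4, lengths and areas of $\Phi$-images are measured after transport to the unit disc by $(\zeta-1)/(\zeta+1)$. Let $d^*$ be the distance to $O$ in this sense. Fix a wall $J_m$ with $m\ge1$, and fix $\nu_1,\dots,\nu_{m-1}$. We claim that
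\begin{equation}\label{eq:wall}
\int_{J_m}d^*(\Phi(w))^2\,|dw|\to0\quad\text{as }\nu_m\to\infty,\text{ uniformly in }\nu_{m+1},\nu_{m+2},\dots
\end{equation}

Let $\eta$ be the length of the edges of $J_m$, assumed small, and let $v$ be a vertex interior to $J_m$. Its $\eta$-neighbourhood $\Delta_v$ in $X$ is a threefold cover of a disc. The sector at $v$ contains a fan of rays from $v$ whose directions fill $(7\pi/8,9\pi/8)$. Stop each ray where it reaches a cone, and call the union $F_v$. By the definition of $R_L$, these rays have length at most $C_m/\eta$, with $C_m$ independent of $\nu_m,\nu_{m+1},\dots$. Let $a_v$ be the area of $\Phi(\Delta_v\cup F_v)$. These sets overlap at most twice, so $\sum_va_v\le2\pi$.

By Cauchy's estimate, the image of the $\eta/2$-neighbourhood of $v$ has diameter at most $C\sqrt{a_v}$. By the Cauchy--Schwarz inequality in polar coordinates, the rest of some ray of $F_v$ has an image of length at most $C(a_v\log(2C_m/\eta^2))^{1/2}$. This image ends in $O$. Summing over $v$ bounds the integral in \eqref{eq:wall} by $C\eta\log(2C_m/\eta^2)+C\eta$, which proves the claim.

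By \eqref{eq:L2} with $x=1$, outside a subset of $I_m$ of arbitrarily small measure, $\iota(iy)$ lies in a compact subset of $\C\setminus\{0\}$ independent of the subdivisions. So \eqref{eq:wall} shows that $d^*(\iota(iy))$ and $k(y)$ tend to $0$ in measure on $I_m$, with the same uniformity. Choose the $\nu_m$ inductively so that, for every wall with $m\ge1$,
\begin{equation}\label{eq:choice}
d^*(\iota(iy))+k(y)\le y^{-3}\ \text{ on }I_m\setminus E_m,\qquad\text{where }\int_{E_m}(y+y^{-1})\,dy\le2^{-m}.
\end{equation}
With the assumption on the lids, this gives $\int_1^\infty k(y)\,dy/y<\infty$. The Poisson formula for the bounded function $\arg(\iota(\zeta)/\zeta)$ now yields
\[
\log\frac{\iota(\zeta)}{a\zeta}=\frac2\pi\int_0^\infty\frac{y\,k(y)}{\zeta^2+y^2}\,dy
\]
for some $a>0$, and $a\le1$ because $\iota(1)=1$. The first part of (i) follows by dominated convergence. If there are no lids, then $\int_0^\infty yk(y)\,dy<\infty$, and the second part follows from $|\zeta^2+y^2|\ge|\zeta|\Re\zeta$.

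\smallskip
\emph{Step 4: $B$ is countable.} First consider a single piece. Far from the vertices, finitely many consecutive pieces form a part of the surface of the logarithm, and every sector makes at least one and a half turns. So, outside a compact subset of $\widehat X$, the part of $X$ in our piece is covered by finitely many domains, each bounded by an arc on which $|\tau|$ is constant and by sides of two consecutive cones. In such a domain the arcs $|\tau|=r$ are crosscuts of $X$ of length at most $2\pi r$. By the length--area inequality, their images have length tending to $0$ along a sequence $r\to\infty$. Hence $\Phi$ has a limit at the end of the domain. Each piece thus contributes finitely many points to $B$.

Let $X_n$ be the part of $X$ lying in $\phi(\{\Re\zeta\ge0,\ |\zeta|\ge n\})$ or in a piece meeting this set. Each piece is a union of rays starting on its edge or vertex. Such a ray never leaves a cone it has entered, because it starts at a point with $\Re\tau>0$ and $|\Im\tau|\le2\pi<R$. So $X_n$ is connected. All remaining points of $B$ belong to $\bigcap_n\overline{\Phi(X_n)}$. This is a symmetric continuum in $B$ containing $\infty$, so it is either $\{\infty\}$ or an arc with $\infty$ in its interior.

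By \eqref{eq:L2}, we have $|\iota(iy)|\ge c\,\iota(x)$ for $y$ in at least half of $[x,2x]$. For large $x$, one of these $y$ satisfies the first inequality in \eqref{eq:choice}. Since $\iota(x)\to\infty$, we get $\infty\in\overline O$, which excludes the arc. Therefore $B\subset\{\infty\}\cup\{\pm i\beta_k:k\ge1\}$ for suitable $\beta_k>0$.

\smallskip
\emph{Step 5: the entire map.} Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Put $\chi=\chi_0(\dist(\tau,\tau(C_L)))$ on each $L$, and $\chi=1$ elsewhere. By Step~4, $\Psi\circ\Phi$ is a proper map from the support of $\chi$ to $\C$. Hence
\[
F=(\chi e^\tau)\circ(\Psi\circ\Phi)^{-1}\ \text{ on }\Psi(\HH),\qquad F=0\ \text{ elsewhere}
\]
defines a $C^1$ function on $\C$.

In the coordinate $\tau$, cover the band $2\le\dist(\tau,\tau(C_L))\le3$ by unit discs with centres $w_j$ in the band and $\sum_je^{\Re w_j}\le Ce^{-R_L}$. The map $\Psi\circ\Phi$ is univalent on the doubled discs. Let $Q$ be the image of the $j$-th unit disc. Koebe's theorem gives $|\bar\partial F|\le Ce^{\Re w_j}/\diam Q$ on $Q$, while $\int_Q|z-\xi|^{-1}dA(\xi)\le2\pi\diam Q$ for every $z$. Thus
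\[
u(z)=\frac1\pi\int_\C\frac{\bar\partial F(\xi)}{z-\xi}\,dA(\xi)
\]
converges absolutely and uniformly, and $|u|\le C_0e^{-R}$ with an absolute constant $C_0$. Fix $R$ so that $(C_0+e^3)e^{-R}\le\eps$. By Weyl's lemma $f=F-u$ is entire. It is real and satisfies the first two estimates in (ii).

Finally, let $\dist(b,Y)>5\eps$. Since $|e^\tau|\le\eps$ wherever $\chi\ne1$, the map $F$ sends each component $\Delta$ of $F^{-1}(\D(b,4\eps))$ conformally onto $\D(b,4\eps)$. All $f$-preimages of $\D(b,\eps)$ lie in $F^{-1}(\D(b,2\eps))$. By Rouch\'e's theorem on $|F-b|=3\eps$, each value in $\D(b,\eps)$ is taken by $f$ exactly once in each $\Delta$. So $\D(b,\eps)$ is evenly covered, and $b\notin S(f)$.
\end{proof}

To obtain suitable maps $\Psi$, let $(b_k)$ be any positive sequence that includes all $\beta_k$. Take $\mu_k>0$ with $\sum\mu_k/(1+b_k)<\infty$, and put
\begin{equation}\label{eq:Lambda}
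\Lambda(\zeta)=\zeta+\sum_k\mu_k\arctan(\zeta/b_k)\qquad(\zeta\in\HH).
\end{equation}
Every term has positive real part, and imaginary part of the same sign as $\Im\zeta$. Hence $\Lambda$ preserves $\HH$ and its two quadrants, $|\Lambda(\zeta)|\ge|\zeta|$, and $\Lambda\to\infty$ at each $\pm ib_k$. In the first quadrant $\Im\Lambda'<0$, so $\Lambda$ is injective on that convex set. As $\Lambda$ is real and increases on $(0,\infty)$, it is univalent on $\HH$. By dominated convergence, $\Lambda(x)/x\to1$ as $x\to+\infty$.

\begin{lem}\label{lem:dyn}
In the setting of Lemma~\ref{lem:approx}, let $T:\HH\to\HH$ be real and univalent, with $T(\zeta)/\zeta\to1$ as $\zeta\to\infty$. Put $\Theta=e^{\phi\circ T}$ and $V=\Theta(\HH)$. Suppose that $|\Im\phi\circ T|<\pi$ and $V\cap\D(Y,10\eps)=\emptyset$. Let $f$ correspond to $\Psi=\Theta\circ(\Lambda/2)$. Then $f$ is transcendental, $P(f)\subset\overline{\D(Y,5\eps)}$, and $f$ has an invariant Baker domain $U$. Moreover, $U\subset\psi(V)$ for a real branch $\psi:V\to V$ of $f^{-1}$.
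\end{lem}

\begin{proof}
The map $\Theta$ is univalent and tends to $\infty$ at $\infty$, so Lemma~\ref{lem:approx} applies to $\Psi$. The set $\C\setminus V$ contains $\D(Y,10\eps)$ and is mapped into $\overline{\D(0,\eps)}$. This gives the inclusion for $P(f)$, and shows that $\C\setminus V$ lies in the basin of an attracting fixed point. Since $f$ is non-constant and bounded on the unbounded set $Y$, it is transcendental.

Put $h=f\circ\Psi\circ\iota$, so that $|h-e^\phi|\le\eps$. The Schwarz lemma gives $2x\phi'(x)\ge\dist(\phi(x),\partial W)$ for $x>0$. By admissibility and Cauchy's estimate, $xh'(x)\to\infty$. So $h$ has an inverse on a real half-line, and $h^{-1}(e^{\phi(x)})\sim x$. The branch $\psi=\Psi\circ\iota\circ h^{-1}$ of $f^{-1}$ extends to the simply connected domain $V$, which omits $S(f)$. Also $\psi(V)\subset f^{-1}(V)\subset V$. The real univalent map $\tilde\psi=\Theta^{-1}\circ\psi\circ\Theta:\HH\to\HH$ satisfies
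\begin{equation}\label{eq:psi}
\tilde\psi(x)=\tfrac12\Lambda\bigl(\iota(h^{-1}(\Theta(x)))\bigr)\sim\lambda x\quad(x\to+\infty),\qquad\lambda=a/2<1.
\end{equation}
By the Julia--Wolff--Carath\'eodory theorem, $\tilde\psi(\zeta)/\zeta\to\lambda$ non-tangentially.

We now use the linearization argument of Poggi-Corradini \cite{PC}. For large $x_0$ there are $x_n\to+\infty$ with $\tilde\psi(x_{n+1})=x_n$. Let $H:\HH\to\HH$ be a subsequential limit of $H_n(\zeta)=\tilde\psi^n(x_n\zeta)$, so that $H(1)=x_0$. From $\tilde\psi(H_n(\zeta))=H_n(\tilde\psi(x_n\zeta)/x_n)$ we get $\tilde\psi(H(\zeta))=H(\lambda\zeta)$. In particular $H$ is non-constant, and $f(\Theta(H(\zeta)))=\Theta(H(\zeta/\lambda))$.

The domain $\Theta(H(\HH))\subset V$ is therefore forward invariant, and it contains the escaping orbit $\Theta(x_n)$. By Montel's theorem it lies in an invariant Baker domain $U$. Since $f(U)\subset U\subset V$, the domain $U$ lies in one component of $f^{-1}(V)$, namely $\psi(V)$.
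\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~{\rm A}]
We use the notation of Section~\ref{sec:baker}. For a gap $A$ of $P(f)$ with central radius $r$ and width $\delta$, put $A^*=\{re^{-\delta/4}<|z|<re^{\delta/4}\}$. Call $A$ \emph{active} if $A^*\not\subset\Omega'$. The main point is that
\begin{equation}\label{eq:active}
\sum_{A\text{ active}}\kappa(A)<\infty.
\end{equation}
By (K2), we may ignore the gaps in any bounded set. Choose $\eta,M>0$ with $M\eta\le\pi/2$ such that $K=\overline{\D(K_0,\eta)}$ lies in $U$ and \eqref{eq:lip} holds on $K$.

\smallskip
\emph{One gap.} Let $A$ be active, and take $q\in A^*\setminus\Omega'$. Choose $z\in K_0$ and $n=n_A$ with $|g^n(z)|=r$. The map
\[
e(\zeta)=g^n(z)\exp(\pm i\delta\zeta/\pi)
\]
is a universal covering $\Sigma\to A$ with period $\ell=2\pi^2/\delta$, and $\kappa(A)=e^{-\ell}$. Choose the sign so that $q=e(\zeta_q)$ with $0\le\Re\zeta_q\le\ell/2$ and $|\Im\zeta_q|<\pi/4$. Let $\psi$ be the lift with $g^n\circ\psi=e$ and $\psi(0)=z$.

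As long as $\psi([0,s])\subset K$, inequality \eqref{eq:lip} gives $|\psi'(s)|\ge\delta/(\pi M)$. So the length of $\psi([0,s])$ reaches $\eta$ at some $s=s_0\le\pi M\eta/\delta\le\ell/4$. Since $\int_0^\infty(1+s)^{-2}ds=1$, there is $s\in[0,s_0]$ with
\[
\psi(s)\in K,\qquad|\psi'(s)|\ge\eta(1+s)^{-2}.
\]
Fix such an $s$, and call $j=\lfloor s\rfloor+1$ the \emph{type} of $A$.

The widths of the gaps are bounded. Hence $e$, and so $\psi$, is univalent on $\D(s,c_0)$ for a constant $c_0\le1/2$. By Koebe's theorem $\psi(\D(s,c_0))\supset\D(\psi(s),2c_1j^{-2})$, with $c_1>0$ independent of $A$. Put $D_A=\D(\psi(s),c_1j^{-2})$. These discs lie in a fixed bounded set. For $y\in D_A$, the Schwarz lemma and \eqref{eq:rho} give
\begin{equation}\label{eq:total}
\|Dg^{n_A}(y)\|\le Cj^2.
\end{equation}
Since $s\le\ell/4$, we also have
\[
d_\Omega(g^{n_A}(y),q)\le|s-\Re\zeta_q|+C\le\ell/2-s+C.
\]
By \eqref{eq:exp}, whenever $g^{n_A}(y)\in\Omega'$,
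\begin{equation}\label{eq:gain}
\log\|Dg(g^{n_A}(y))\|\ge c\,e^{2j}\kappa(A).
\end{equation}

\smallskip
\emph{Summation.} Let $\mathcal F$ be a finite family of active gaps of type $j$, and let $y\in\bigcup_{A\in\mathcal F}D_A$. The gaps $A\in\mathcal F$ with $y\in D_A$ have distinct times $n_A$, since $g^{n_A}(y)\in A$. Let $N$ be the largest of these times. All points $g^n(y)$ with $n<N$ lie in $\Omega'$, and $\|Dg\|\ge1$ at each of them. Apply \eqref{eq:total} at time $N$ and \eqref{eq:gain} at the other times. The gap with $n_A=N$ has $e^{2j}\kappa(A)\le e^2$, because $j\le\ell/4+1$. The chain rule gives
\[
\sum_{A\in\mathcal F,\ y\in D_A}e^{2j}\kappa(A)\le C(1+\log j).
\]
Each $D_A$ has area $\pi c_1^2j^{-4}$, so integration in $y$ yields
\[
\sum_{A\in\mathcal F}\kappa(A)\le Cj^5e^{-2j}.
\]
Summing over $j$ proves \eqref{eq:active}.

\smallskip
\emph{The alternative.} Suppose first that $\sum\kappa(A)<\infty$ over all gaps. Then (K3) gives a sequence satisfying \eqref{eq:series}, and Lemma~\ref{lem:near} gives one satisfying \eqref{eq:old}. Merge them by modulus, keeping the point of the second sequence in case of a tie. By (K1) we obtain (a).

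Otherwise, by \eqref{eq:active} and (K2), there are inactive gaps with $r\to\infty$ and $\delta>1/\log\log r$. For these, $g:A^*\to\Omega$ is holomorphic, and the circle $|z|=r$ has length $4\pi^2/\delta$ in $A^*$. By the Schwarz lemma and \eqref{eq:rho}, the oscillation of $\log(1+|g|)$ on this circle is $O(\log\log r)$. Where the circle meets $\Gamma$, inequality \eqref{eq:rippon} for $K_0\cup g(K_0)$ gives $\log|g|=\log r+O(1)$. This proves (b).

If $f$ is entire, (b) would make $g$ a polynomial, by Cauchy's estimates. If $p=1$ and (b) holds, then $f$ has no finite asymptotic value, and all its proximity functions are $O(\log r_j)=o(T(r_j,f))$ at the radii $r_j$. The final assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}]
It suffices to prove the statement with $5\eps$ in place of $\eps$, for $\eps\le1/10$. Put $t_n=\log r_n$ and $\delta_n=t_{n+1}-t_n$. After discarding finitely many radii, $t_0\ge2$ and $\delta_n\le1$. Set $\theta_n=t_n^{-2}$ and
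\[
Q_n=\{t_n<\Re w<t_{n+1},\ |\Im w|<2\pi-\theta_n\},\qquad W=\bigcup_{n\ge0}Q_n\cup\bigcup_{n\ge1}\{t_n+iy:|y|<\theta_n\}.
\]
The vertical sides of $W$ are the walls, and the horizontal sides are the lids. Thus
\[
Y=\{0\}\cup\{|z|=r_0\}\cup\bigcup_{n\ge1}\{r_ne^{iy}:\theta_n\le y\le2\pi-\theta_n\},
\]
and $\dist(t,\partial W)\ge ct^{-2}$ for large $t$. By Lemma~\ref{lem:dyn}, it remains to check the condition on the lids and to find $T$. Let $\sigma=\log\phi^{-1}:W\to\Sigma$.

\smallskip
\emph{The ends of the rectangles.} Put $\gamma_n=e^{-\pi(\pi-\theta_n)/\delta_n}$. If $\delta_n\ge\theta_n$, then $\gamma_n^2\le e^{2\pi}\kappa(\delta_n)$. Otherwise $\gamma_n^2\le C\delta_n^2\le C\delta_n/t_n^2$. Hence $\sum\gamma_n^2<\infty$.

Let $\pi\le h<2\pi-\theta_n$. Doubling $\sigma(Q_n\cap\{\theta_n<\Im w<h\})$ across the upper boundary of $\Sigma$ gives a ring of modulus $(h-\theta_n)/(2\delta_n)>1$. This ring lies in a strip of width $\pi$ and surrounds $\sigma(Q_n\cap\{\Im w\ge h\})$. By Gr\"otzsch's theorem, a continuum through $0$ surrounded in the unit disc by a ring of modulus $m$ lies in $\overline{\D(0,4e^{-2\pi m})}$. Therefore
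\begin{equation}\label{eq:ends}
\diam\sigma(Q_n\cap\{\Im w\ge h\})\le Ce^{-\pi(h-\theta_n)/\delta_n}.
\end{equation}
Letting $h\to2\pi-\theta_n$, we see that the $\sigma$-image of a lid of $Q_n$ has length at most $C\gamma_n^2$. So $W$ is admissible.

\smallskip
\emph{The set to be avoided.} Let $E$ consist of those $w\in W$ with $|\Im w|\ge\pi$ or $e^w\in\D(Y,1)$. By \eqref{eq:ends} with $h=\pi$, the $\sigma$-images of the points of the first kind are covered by discs of radii $C\gamma_n$ centred on $\partial\Sigma$.

Let $w$ be any other point of $E$, with $t=\Re w$ large and, say, $\Im w\ge0$. It lies within $2e^{-t}$ of a wall point $w'=t_n+iy$ with $\theta_n\le y\le\pi+1$. The wall contains a radius of $\D(w',\theta_n)$, and the bounded harmonic function $\pi/2-\Im\sigma$ vanishes on the part of $\partial W$ in this disc. Comparison with a slit disc gives
\[
\pi/2-\Im\sigma(w)\le C(e^{-t}/\theta_n)^{1/2}\le Cte^{-t/2}.
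\]
The vertical cross-sections of $W$ are segments of length less than $4\pi$. So Ahlfors' distortion theorem gives $\Re\sigma(w)\le\sigma(t+C)$. This is $O(t^3)$, since $\sigma'(t)\le2/\dist(t,\partial W)$. Consequently, $\sigma(w)$ is within $(\Re\sigma(w))^{-2}$ of $\partial\Sigma$ once $\Re\sigma(w)$ is large. Such points with real part in $[k,k+1]$ are covered by $O(k^2)$ discs of radius $2k^{-2}$ centred on $\partial\Sigma$.

All these radii are square summable. Exponentiating, and adding two discs to cover a bounded part, we cover $\phi^{-1}(E)$ by a symmetric family of discs $\D(iy_j,s_j)$ with
\[
y_j\in\R\setminus\{0\},\qquad|y_j|\to\infty,\qquad\sum_j(s_j/y_j)^2<\infty.
\]

\smallskip
\emph{The map $T$.} We use a device of Biane \cite{Bia}. Put
\[
G=\Bigl\{\zeta\in\HH:\sum_j\frac{s_j^2}{|\zeta-iy_j|^2}<1\Bigr\},\qquad N(\zeta)=\zeta-\sum_js_j^2\Bigl(\frac1{\zeta-iy_j}+\frac1{iy_j}\Bigr).
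\]
The open set $G$ avoids all the discs and contains all large positive numbers. For distinct $\zeta,\zeta'\in G$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\frac{N(\zeta)-N(\zeta')}{\zeta-\zeta'}-1\Bigr|\le\sum_j\frac{s_j^2}{|\zeta-iy_j||\zeta'-iy_j|}<1,
\]
so $N$ is injective on $G$. Applied to the tail of the series, the same inequality shows that
\[
\Bigl|\frac{N(\zeta)}\zeta-1\Bigr|\le\sum_j\frac{s_j}{|y_j|}\,\frac{s_j}{|\zeta-iy_j|}\to0\qquad(\zeta\to\infty,\ \zeta\in G).
\]
Finally, $\Re N(\zeta)=(1-\sum_js_j^2|\zeta-iy_j|^{-2})\Re\zeta$ is positive on $G$ and vanishes on its finite boundary. Thus $N:G\to\HH$ is proper, hence a real conformal bijection. Its inverse $T$ satisfies the hypotheses of Lemma~\ref{lem:dyn}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm C}]
Suppose such a map $f$ exists. All but finitely many $A_n$ lie in gaps of $P(f)$, and the proof of Theorem~A gives $\sum\kappa(A)<\infty$ over these gaps. Now apply (K1).

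Conversely, suppose $\sum\kappa(A_n)<\infty$. For small $\eps$, the sets $A_n'=\D(A_n,2\eps)$ are disjoint round annuli not meeting $\overline{\D(0,\eps)}$. Their widths are $\delta(A_n)+O(1/r)$, where $r$ is the central radius. So $\kappa(A_n')\le C\kappa(A_n)$ when $r$ is large and $\delta(A_n')>1/\log\log r$. Together with (K2), this gives $\sum\kappa(A_n')<\infty$. Apply (K3) to $\C\setminus\bigcup A_n'$, and then Theorem~B to the resulting radii.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm D}]
If (b) holds, the images of a relatively compact essential subring of $A$ give (a). If (a) fails, the widths of the gaps tend to $0$, and Lemma~\ref{lem:near} gives \eqref{eq:old}.

Assume (a). Let $e_j:\Sigma\to\Omega$ be universal coverings of the rings, with a common period $\ell>0$. The core curves meet $\Gamma$, so we may take $w_j=e_j(0)=g^{n_j}(z_j)$, with $z_j\in K_0$ and $n_j$ strictly increasing. The maps $e_j/w_j$ omit $0$ and are univalent on $\Sigma/\ell\Z$, so by Koebe's theorem a subsequence converges to a zero-free map $e$. Since $e|_{[0,\ell]}$ winds once around $0$, the map $e$ is non-constant, and hence univalent on $\Sigma/\ell\Z$.

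Take $\psi_j\to\psi$ as in Lemma~\ref{lem:lift}. By \eqref{eq:lip}, the quotient $(g^{n_j}\circ\psi)/(g^{n_j}\circ\psi_j)$ tends to $1$ locally uniformly. Thus
\[
h_j:=(g^{n_j}\circ\psi)/w_j\to e.
\]
In particular $\psi$ is non-constant, so the iterates omit $\overline{P(f)}$ on $\psi(\Sigma)$.

Take small discs $\Delta\Subset\Delta'$ about $0$. For large $j$, the map $h_j$ is univalent on $\Delta'+\ell$, and there is a unique $T_j:\Delta\to\Delta'+\ell$ with $h_j\circ T_j=h_j$. Moreover $T_j(\zeta)\to\zeta+\ell$. For $k>j$ we have $w_kh_k=g^{n_k-n_j}\circ(w_jh_j)$. Hence $h_k\circ T_j=h_k$, and so $T_k=T_j$. Therefore $T_j(\zeta)=\zeta+\ell$; that is, $h_j$ has period $\ell$.

On the other hand, if $g^n(\psi(\zeta))=g^n(\psi(\zeta'))$ for some $n$, then $e(\zeta)=e(\zeta')$, so $\zeta-\zeta'\in\ell\Z$. Hence, for a fixed large $j$, the set $A=g^{n_j}(\psi(\Sigma))\subset U$ is a ring on which all iterates of $g$ are univalent. Since $h_k\to e$, the ring $g^{n_k-n_j}(A)$ surrounds $0$ for all large $k$.
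\end{proof}

\section{Examples}

The first example is a second application of Lemma~\ref{lem:dyn}.

\begin{proof}[Proof of Theorem~{\rm E(a)}]
Take $W=\{\Re w>2,\ |\Im w|<\pi/2\}$, with no lids, and $\eps=1/10$. We may take $e^{\phi(\zeta)}=e^2(\zeta+\sqrt{\zeta^2+1})$, so that $|e^{\phi(\zeta)}/(2e^2)-\zeta|\le1/2$. Then $T(\zeta)=\zeta+10$ satisfies the hypotheses of Lemma~\ref{lem:dyn}. Choose $B_j$ increasing to $\infty$ so that
\[
\omega(r)+1/r\le j^{-3}\qquad\text{for }r\ge B_{j-1}/2,
\]
and include the terms $j^{-2}B_j\arctan(\zeta/B_j)$, $j\ge1$, in \eqref{eq:Lambda}. Let $f,U,h,\tilde\psi$ be as in Lemma~\ref{lem:dyn} and its proof.

By Rouch\'e's theorem, for $\zeta\in\HH$ the equation $h(\xi)=\Theta(\zeta)$ has exactly one solution $\xi\in\HH$. It is simple and lies in $\D(\zeta+10,2)$. Put $\zeta^*=\iota(\xi)$. By \eqref{eq:psi}, analytic continuation and Lemma~\ref{lem:approx}(i),
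\[
\tilde\psi(\zeta)=\tfrac12\Lambda(\zeta^*),\qquad|\zeta^*|\ge c|\zeta|\qquad(\zeta\in\HH).
\]

Let $z\in U$ and $\zeta_n=\Theta^{-1}(f^n(z))$. Then $\zeta_n=\tilde\psi(\zeta_{n+1})$ and $\zeta_n\to\infty$. Suppose $|z|\le B_j$. Then $|\zeta_1^*|\le2|\zeta_0|<B_j$, so there is $n\ge1$ with $|\zeta_n^*|<B_j\le|\zeta_{n+1}^*|$. Since $\Re\arctan\zeta\ge\pi/4$ for $\zeta\in\HH$ with $|\zeta|\ge1$, we obtain
\[
|\zeta_n|\le CB_j,\qquad\Re\zeta_n\ge\pi B_j/(8j^2).
\]
The real map $\tilde\psi$ does not increase the hyperbolic distance to $(0,\infty)$, so $|\arg\zeta_0|\le|\arg\zeta_n|$. As $|z/(2e^2)-\zeta_0-10|\le1/2$, it follows that
\[
\Re z\ge c|z|/j^2\qquad(z\in U,\ |z|\le B_j),
\]
with $c$ independent of $j$. Every large $w\in P(f)$ has $|\Re w|\le1$. If $B_{j-1}/2\le|w|\le B_j/2$ and $j$ is large, then $\dist(w,U)\ge c|w|/j^2-1\ge\omega(|w|)|w|$.
\end{proof}

The second example adds poles to a linear map, as in \cite{RS,Re22}. We place them so that the Julia set is the real line.

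\begin{proof}[Proof of Theorem~{\rm E(b)}]
Choose $b_1\ge10$ and $b_{k+1}\ge10b_k$ so that $(\log_2b_k)$ is dense modulo $1$ and $\omega(r)\le(\log2)/(8k+1)$ for $r\ge b_k/2$. Put
\[
f(z)=2z+\sum_{k\ge1}\Bigl(\frac1{b_k-z}-\frac1{b_k+z}\Bigr).
\]
This map preserves the upper and lower half-planes, and $|\Im f(z)|\ge2|\Im z|$.

At any point, the poles other than a nearest one contribute less than $1$ to $f$ and less than $1/10$ to $f'$ in modulus. Thus $|f(z)-2z|\le3$ at distance at least $1/2$ from the poles, and there are no finite asymptotic values. By Rouch\'e's theorem there are exactly two critical points within distance $1$ of each pole $b$, and there are no others. They satisfy $|(z-b)^{-2}+2|<1/10$, so $|\Im z|\ge1/2$. Along their orbits the modulus therefore grows by a factor of at least $3/2$ at each step. If $b_k\le2r<b_{k+1}$, then $\{r<|z|<2r\}$ contains at most $8k$ points of $P(f)$, which gives the required annulus.

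It remains to show that $\R$ lies in the Julia set. Suppose an open interval $I$ contains no poles of any iterate. The maps $f^n/2^n$ converge on $\C\setminus\R$, preserve the half-planes, and are holomorphic and real on $I$. By the Herglotz representation they are locally bounded near $I$, so they converge locally uniformly there too. Their derivatives on $I$ are at least $1$. Hence there is an open interval $I'$ with $f^n(I)\supset2^nI'$ for all large $n$. By the choice of $(b_k)$, some such $2^nI'$ contains a pole, a contradiction. So the upper half-plane is a Fatou component, and it is an invariant Baker domain.
\end{proof}

\begin{thebibliography}{BFJK}

\bibitem[Ah]{Ah} L.~V.~Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.

\bibitem[BFJK]{BFJK} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Fatou components and singularities of meromorphic functions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020); arXiv:1706.01732.

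\bibitem[B93]{B93} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem[B95]{B95} W.~Bergweiler, \emph{Invariant domains and singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 525--532.

\bibitem[Bia]{Bia} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[Bis]{Bis} C.~J.~Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[MR]{MR} H.~Mihaljevi\'c-Brandt and L.~Rempe-Gillen, \emph{Absence of wandering domains for some real entire functions with bounded singular sets}, Math. Ann. \textbf{357} (2013), 1577--1604.

\bibitem[PC]{PC} P.~Poggi-Corradini, \emph{Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 487--499.

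\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Re14]{Re14} L.~Rempe-Gillen, \emph{Hyperbolic entire functions with full hyperbolic dimension and approximation by Eremenko--Lyubich functions}, Proc. Lond. Math. Soc. \textbf{108} (2014), 1193--1225.

\bibitem[Re22]{Re22} L.~Rempe, \emph{Singular orbits and Baker domains}, Math. Ann. \textbf{382} (2022); arXiv:2009.07020.

\bibitem[Ri]{Ri} P.~J.~Rippon, \emph{Baker domains of meromorphic functions}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1225--1233.

\bibitem[RS]{RS} P.~J.~Rippon and G.~M.~Stallard, \emph{Singularities of meromorphic functions with Baker domains}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 371--382.

\bibitem[Ye]{Ye} Z.~Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\end{thebibliography}

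\end{document}
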